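\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ball}{\mathbb{B}^d}

\begin{document}
\begin{frontmatter}
\title{Rational Approximation of Multivariate Convex Functions: Optimal Rates and Adapted Partitions of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational functions of degree $n$ approximate a convex Lipschitz function of one variable with uniform error $O(n^{-2})$, while polynomials guarantee only $O(n^{-1})$. We prove that this theorem of Popov holds in every dimension. For a continuous convex function on a convex set of diameter $D$ in $\R^d$, the error is at most the modulus of continuity evaluated at $D(d+1)(d+2)/(n(n+d))$. On the Euclidean ball with $d\ge2$ we determine the worst-case error up to absolute constants, simultaneously in the degree, the dimension and the modulus. For functions whose derivatives of order $s$ are differences of convex Lipschitz functions we obtain the optimal rate $n^{-s-2}$. The approximants are averages of supporting affine functions, or of Taylor polynomials, with weights given by squares of polynomials. The weights are found by duality, from a reweighting of an arbitrary measure by its own orthogonal polynomials. We apply the results to norms, to decision rules in parametric optimization, and to distance functions.
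\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Norms, optimal values of linear programs and extreme eigenvalues are convex functions of their data. They are typically not differentiable, and their singular sets may be as complicated as the boundary of an arbitrary convex body. Polynomials approximate such functions slowly, and it is natural to ask how much is gained by allowing one division.

Let $K\subset\R^d$ be compact, and let $\PP_n$ be the space of real polynomials in $d$ variables of total degree at most $n$. For $f\in C(K)$ we study
\begin{align}
\label{eqn:Rn}
R_n(f):=\inf\Big\{\max_{x\in K}\Big|f(x)-\frac{p(x)}{q(x)}\Big|\ :\ p,q\in\PP_n,\ q>0\text{ on }K\Big\}.
\end{align}
Taking $q=1$ gives Jackson's estimate. On the Euclidean unit ball it reads $R_n(f)\le C\omega(f;d/n)$, where $\omega(f;\cdot)$ is the modulus of continuity \cite{NewmanShapiro}. Convexity does not improve the polynomial rate, since the error for $|x_1|$ is of exact order $1/n$ \cite{Bernstein}.

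In one variable, division helps considerably. Newman approximated $|x|$ with error $e^{-c\sqrt n}$ \cite{Newman}. Sz\"usz and Tur\'an \cite{SzuszTuran} and Freud \cite{Freud} obtained the rate $n^{-2}$ for convex Lipschitz functions up to logarithmic factors, and Popov \cite{Popov} removed the logarithms. More generally, Popov proved that
\begin{align}
\label{eqn:popov}
R_n(f)=O(n^{-s-2})\qquad\text{if $d=1$ and $f^{(s+1)}$ has bounded variation, $s\ge0$.}
\end{align}
An account of this theory is given in \cite{PetrushevPopov}.

The univariate proofs join local approximations at free knots, and each knot costs a few degrees. This method loses its advantage when $d\ge2$. A convex function may need about $\varepsilon^{-d/2}$ affine pieces for accuracy $\varepsilon$, and paying for each piece separately is no better than using a polynomial. Accordingly, the multivariate theorem of DeVore and Yu \cite{DeVoreYu} gives the rate $n^{-k/d}$ for Sobolev smoothness $k$. Functions with convex derivatives were studied in $L_p$ metrics by Khatamov \cite{Khatamov}. To our knowledge, no uniform rate better than Jackson's $1/n$ has been proved for the class of convex Lipschitz functions in any dimension $d\ge2$. Whether (\ref{eqn:popov}) extends to several variables is the problem settled here.

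\subsection{Contributions of This Work}
\label{subsec:contribution}

We show that (\ref{eqn:popov}) holds in all dimensions with an unchanged exponent. There are three main results.

Firstly, every convex $L$-Lipschitz function on the unit ball of any norm on $\R^d$ satisfies
\begin{align}
\label{eqn:headline}
R_n(f)\le L\,\frac{(d+1)(d+2)}{n(n+d)}.
\end{align}
For general continuous convex functions we prove a Jackson inequality in which the step $d/n$ is replaced by its square. Even for $d=1$, the argument gives a short proof of Popov's bound, with the explicit constant $6$ on $[-1,1]$.

Secondly, we obtain the rate $n^{-s-2}$ when the derivatives of order $s$ are differences of convex Lipschitz functions. For $d=1$ this is precisely the class in (\ref{eqn:popov}).

Finally, we prove that these estimates are optimal. The exponents cannot be improved on any convex body. On the Euclidean ball with $d\ge2$, the worst-case error for convex functions with modulus $\omega$ is $\omega(d^2/(n+d)^2)$ up to absolute constants.

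Several ingredients have precedents. The separation argument is of the kind used to characterize best rational approximations \cite{CheneyLoeb}. Reweighting a measure by the square of a polynomial underlies Lasserre's upper bounds in polynomial optimization \cite{Lasserre}, whose rates have been analyzed for specific reference measures \cite{SlotLaurent}; here the measure is arbitrary. Lemma~\ref{lem:identity} is a relative of the IMS localization formula \cite{CFKS}. Lemma~\ref{lem:growth} rests on a weak form of Macaulay's growth theorem \cite{Macaulay}, and the lower bound on the ball uses the cap packings familiar from the entropy of convex sets \cite{Bronshtein}. We give proofs of all of these steps.

Section~\ref{sec:problem} sets out the problem, and Section~\ref{sec:background} collects definitions. The constructions and theorems appear in Section~\ref{sec:methods}, followed by applications in Section~\ref{sec:examples}. All proofs are in Section~\ref{sec:proofs}, apart from one counting argument in Appendix A.

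\section{Problem Statement and Solution Approach}
\label{sec:problem}

Let $K\subset\R^d$ be compact and convex, with diameter $D>0$ in some norm $\|\cdot\|$. Lipschitz constants and the modulus
\begin{align*}
\omega(f;t):=\max\{|f(x)-f(y)|:\ x,y\in K,\ \|x-y\|\le t\}
\end{align*}
refer to the same norm. We seek bounds on $R_n(f)$ for convex $f$ that use no information about the location or the shape of its singularities.

\subsection{Rational Partitions of Unity}
\label{subsec:partition}

A convex function is the maximum of its supporting affine functions. We replace this maximum by a weighted average. Given finitely many polynomials $r_i\in\PP_{m-1}$ without a common real zero, put
\begin{align}
\label{eqn:weights}
w_i(x):=\frac{r_i(x)^2}{q(x)},\qquad q(x):=\sum_i r_i(x)^2.
\end{align}
The $w_i$ are nonnegative and sum to one. If the $\ell_i$ are affine, then $\sum_iw_i\ell_i$ is a rational function with numerator in $\PP_{2m-1}$ and denominator in $\PP_{2m-2}$. All weights share one denominator, so the degree does not depend on the number of terms. The task is to choose the $r_i$ so that, at every point, the weight falls on affine functions that are nearly maximal there.

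\medskip
\noindent{\bf Notation:} We write $|x|$ and $\langle x,y\rangle$ for the Euclidean norm and inner product, and $\Ball$ for the Euclidean unit ball. A convex body is a compact convex set with nonempty interior. For integers $m,n\ge1$ we set
\begin{align}
\label{eqn:constants}
\varepsilon_m:=\frac{(d+1)(d+2)}{4m(2m+d)},\qquad \theta_n:=\frac{(d+1)(d+2)}{n(n+d)}.
\end{align}

\section{Definitions and Background}
\label{sec:background}

We introduce the quantity that measures the error of a supporting function, and the kernels with which we estimate it. In this section $K$ may be any nonempty compact set.

\subsection{Gap Definitions}
\label{subsec:gap}

A {\it support family} for $f\in C(K)$ assigns to each $y\in K$ an affine function $\ell_y$ with $\ell_y\le f$ on $K$ and $\ell_y(y)=f(y)$. Its {\it gap} is
\begin{align}
\label{eqn:gap}
B(x,y):=f(x)-\ell_y(x),\qquad x,y\in K,
\end{align}
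so that $B\ge0$ and $B(y,y)=0$. If $g(y)$ is the gradient of $\ell_y$, then
\begin{align}
\label{eqn:spread}
S(x,y):=B(x,y)+B(y,x)=\langle g(x)-g(y),x-y\rangle\ge0.
\end{align}
We call $V:=\sup_{x,y\in K}S(x,y)$ the {\it spread} of the family. No regularity of $y\mapsto\ell_y$ is required.

\subsection{Kernel Definitions}
\label{subsec:kernel}

Let $\nu$ be a probability measure whose support is a finite set $Z\subset K$. Regard each $\PP_j$ as a subspace of $L_2(\nu)$, and let $\mathcal H_j$ be the orthogonal complement of $\PP_{j-1}$ in $\PP_j$, with $\PP_{-1}=\{0\}$. Write $h_j:=\dim\mathcal H_j$, so that $h_0=1$. Choose polynomials $\psi_{j,1},\dots,\psi_{j,h_j}\in\PP_j$ that form an orthonormal basis of $\mathcal H_j$, and put
\begin{align*}
\Pi_j(x,y):=\sum_{a=1}^{h_j}\psi_{j,a}(x)\psi_{j,a}(y).
\end{align*}
Polynomials interpolate arbitrary data on $Z$. Hence $L_2(\nu)=\bigoplus_j\mathcal H_j$, with finitely many nonzero summands. The symmetric kernels $\Pi_j$ satisfy
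\begin{align}
\label{eqn:K1}
\int\Pi_j(x,y)\Pi_l(x,y)\,d\nu(x)&=\delta_{jl}\Pi_j(y,y),\\
\label{eqn:K2}
\int\ell(x)\Pi_j(x,y)\Pi_l(x,y)\,d\nu(x)&=0\qquad\text{for affine $\ell$ and $|j-l|\ge2$},\\
\label{eqn:K3}
\sum_l\Pi_l(x,y)&=0\qquad\text{for distinct $x,y\in Z$}.
\end{align}
Here (\ref{eqn:K1}) is orthonormality, (\ref{eqn:K2}) holds because multiplication by $\ell$ maps $\PP_j$ into $\PP_{j+1}$, and (\ref{eqn:K3}) is completeness. Also $\int\Pi_j(y,y)\,d\nu(y)=h_j$.

\subsection{Facts from Convex Analysis}
\label{subsec:facts}

We use the following standard facts \cite{Rockafellar}. In finite dimensions, the convex hull of a compact set is compact, and a compact convex set is strictly separated from any closed convex set that it does not meet. The bipolar of a convex cone is its closure.

If $K$ is convex, $f\in C(K)$ is convex and $L\ge0$, then
\begin{align}
\label{eqn:infconv}
f_L(x):=\min_{z\in K}\big(f(z)+L\|x-z\|\big)
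\end{align}
is convex and $L$-Lipschitz on $\R^d$, and $f_L\le f$ on $K$. Equality holds on $K$ when $f$ is $L$-Lipschitz. At each point, $f_L$ has a subgradient of dual norm at most $L$. By (\ref{eqn:spread}), a convex $L$-Lipschitz function on $K$ therefore has a support family with
\begin{align}
\label{eqn:Vbound}
V\le 2LD.
\end{align}

\section{Approximation Methods}
\label{sec:methods}

Section~\ref{subsec:adapted} provides the partition of unity on which the other results depend. We apply it to convex functions in Section~\ref{subsec:convex} and to smoother functions in Section~\ref{subsec:higher}. Lower bounds are given in Section~\ref{subsec:lower}.

\subsection{Adapted Partitions of Unity}
\label{subsec:adapted}

\subsubsection{Reweighting Method}

By duality, good weights exist if every measure $\nu$ on $K$ can be reweighted by the square of a polynomial so that a single supporting function has small mean gap. We produce the supporting function and the polynomial at random, using the tapered kernel
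\begin{align}
\label{eqn:Phi}
\Phi(x,y):=\sum_{j=0}^{m-1}(m-j)\Pi_j(x,y).
\end{align}
First, a center $y$ is drawn with density proportional to $\sum_{j<m}(m-j)^2\Pi_j(y,y)$ with respect to $\nu$. Then $\nu$ is reweighted by $\Phi(\cdot,y)^2$. The resulting mean gap is a quadratic form in the {\it differences} of the coefficients in (\ref{eqn:Phi}), and this produces the factor $m^{-2}$.

\subsubsection{Theorem}

\begin{thm}
\label{thm:weights}
Let $K\subset\R^d$ be compact, and let $f\in C(K)$ have a support family with finite spread $V$. For every $m\ge1$ there are finitely many points $y_i\in K$ and polynomials $r_i\in\PP_{m-1}$ such that $q=\sum_ir_i^2$ is positive on $\R^d$ and the weights (\ref{eqn:weights}) satisfy
\begin{align}
\label{eqn:weightsbound}
0\le f(x)-\sum_iw_i(x)\ell_{y_i}(x)=\sum_iw_i(x)B(x,y_i)\le\varepsilon_mV,\qquad x\in K.
\end{align}
\end{thm}

Note that $K$ need not be convex, and that the statement is invariant under affine changes of variables.

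\subsection{Convex Functions}
\label{subsec:convex}

For Lipschitz functions we use the approximant in (\ref{eqn:weightsbound}), shifted by a constant. A general continuous convex function is first replaced by its regularization (\ref{eqn:infconv}).

\begin{thm}
\label{thm:convex}
Let $K\subset\R^d$ be compact and convex, with diameter $D$ in an arbitrary norm. For every convex $f\in C(K)$ and every $n\ge1$,
\begin{align}
\label{eqn:jackson}
R_n(f)\le\omega(f;D\theta_n).
\end{align}
If $f$ is $L$-Lipschitz, then $R_n(f)\le\frac12LD\theta_n$. Both bounds are attained or improved by rational functions without poles in $\R^d$.
\end{thm}

The case $D=2$ gives (\ref{eqn:headline}). For $0<\varepsilon\le1$, a degree of order $d/\sqrt\varepsilon$ thus suffices for accuracy $\varepsilon LD$.

\subsection{Higher Smoothness}
\label{subsec:higher}

\subsubsection{Localized Taylor Method}

In this subsection the norm is Euclidean. Let $K$ be a convex body, let $s\ge0$, and let $f\in C^s(K)$. Suppose that for each multi-index $\alpha$ with $|\alpha|=s$,
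\begin{align}
\label{eqn:class}
\partial^\alpha f=u_\alpha-v_\alpha,\qquad u_\alpha,v_\alpha\text{ convex on }K,\qquad\sum_{|\alpha|=s}\big(\mathrm{Lip}(u_\alpha)+\mathrm{Lip}(v_\alpha)\big)\le W.
\end{align}
We adapt the weights to one convex function that dominates all the $u_\alpha$ and $v_\alpha$. We then multiply each weight by a fixed peaking polynomial, and average Taylor polynomials of degree $s+1$.

\subsubsection{Theorem}

\begin{thm}
\label{thm:higher}
Under (\ref{eqn:class}), for every $n\ge2(d+s+2)$,
\begin{align*}
R_n(f)\le WD^{s+1}\Big(\frac{15(d+s+2)}{n}\Big)^{s+2}.
\end{align*}
\end{thm}

\noindent{\bf Remark:} For $d=1$, a decomposition (\ref{eqn:class}) exists exactly when $f^{(s)}$ is the primitive of a function of bounded variation. Theorem~\ref{thm:higher} therefore contains (\ref{eqn:popov}). In any dimension, polynomials guarantee only the rate $n^{-s-1}$ on this class, as the function $\max(x_1,0)^{s+1}$ shows on $\Ball$.

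\subsection{Optimality}
\label{subsec:lower}

The exponents above are best possible on every domain.

\begin{thm}
\label{thm:lowerbody}
For every convex body $K$ and every $s\ge0$ there is $c=c(K,s)>0$ with the following property. For each $n\ge1$, some $f$ satisfies (\ref{eqn:class}) with $W=1$ and all $v_\alpha=0$, and has $R_n(f)\ge cn^{-s-2}$.
\end{thm}

On the ball we also identify the dependence on the dimension and on the modulus.

\begin{thm}
\label{thm:ball}
Let $d\ge2$, and let $\omega$ be concave and nondecreasing on $[0,\infty)$ with $\omega(0)=0$. Let $\mathcal C_\omega$ be the class of convex $f\in C(\Ball)$ with $\omega(f;\cdot)\le\omega$ in the Euclidean norm. For every $n\ge1$, with $\tau:=d^2/(n+d)^2$,
\begin{align*}
\frac{\omega(\tau)}{576}\le\sup_{f\in\mathcal C_\omega}R_n(f)\le12\,\omega(\tau).
\end{align*}
\end{thm}

\noindent{\bf Remark:} In one variable, every continuous convex function satisfies $R_n(f)\le C\|f\|_\infty/n$, whatever its modulus \cite{PetrushevPopov}. The proof of Theorem~\ref{thm:ball} shows that no such estimate holds on $\Ball$ when $d\ge2$.

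\section{Examples}
\label{sec:examples}

We give three consequences of Theorem~\ref{thm:weights}. In each of them the degree is independent of the number of facets, constraints or points that define the function.

\subsection{Norms}

Let $\|\cdot\|$ be a norm on $\R^d$. Norming functionals give a support family on its unit ball with $V\le4$. The norm is therefore approximated there within $4\varepsilon_m$ by a rational function of degree $2m-1$.

There is also a homogeneous version. By John's theorem we may assume $|x|\le\|x\|\le\sqrt d\,|x|$. On the Euclidean unit sphere the spread is then at most $4\sqrt d$, and we obtain polynomials with $(\|x\|-4\sqrt d\,\varepsilon_m)q\le p\le\|x\|q$ there. These inequalities persist when $p$ and $q$ are replaced by their even parts. Homogenizing with powers of $|x|^2$ yields forms $P,Q$ of degree $2m-2$ such that $Q>0$ away from the origin and
\begin{align*}
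(1-4\sqrt d\,\varepsilon_m)\|x\|\le|x|\,\frac{P(x)}{Q(x)}\le\|x\|,\qquad x\ne0.
\end{align*}
For fixed $d$ the relative error is $O(m^{-2})$. For comparison, Barvinok's approximation by the $2m$-th root of a single form \cite{Barvinok} guarantees $O(\log(m)/m)$.

\subsection{Decision Rules in Parametric Optimization}

Let $Y\subset\R^d$ be compact and convex, let $c\in C(Y)$ be concave, and consider
\begin{align*}
f(x):=\max_{z\in Y}\big(\langle x,z\rangle+c(z)\big),\qquad x\in K.
\end{align*}
Choose a maximizer $z(y)$ for each $y\in K$. The functions $\ell_y(x)=\langle x,z(y)\rangle+c(z(y))$ form a support family, and $V$ is at most the product of the Euclidean diameters of $K$ and $Y$. The rational rule
\begin{align*}
\widehat z(x):=\sum_iw_i(x)z(y_i)
\end{align*}
has degree $2m-2$ and always takes values in $Y$. By concavity of $c$, its objective value is at least $f(x)-\varepsilon_mV$ for every $x\in K$. Polynomial rules cannot match this rate: for $K=Y=[-1,1]$ and $c=0$, the objective value of such a rule is a polynomial approximation to $|x|$.

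\subsection{Distance to an Arbitrary Set}

Let $E\subset\Ball$ be nonempty and compact, and let $e(y)$ be a point of $E$ nearest to $y\in\Ball$. The function $f(x)=|x|^2-\mathrm{dist}(x,E)^2$ has the support family $\ell_y(x)=|x|^2-|x-e(y)|^2$, with $V\le8$. Hence
\begin{align*}
0\le\sum_iw_i(x)|x-e(y_i)|^2-\mathrm{dist}(x,E)^2\le8\varepsilon_m,\qquad x\in\Ball.
\end{align*}
This is an approximation of degree $2m$ with error $O(d^2/m^2)$, and it requires no regularity of $E$.

\section{Proofs}
\label{sec:proofs}

We first estimate the mean gap for an arbitrary finitely supported measure. Theorem~\ref{thm:weights} follows by separation, and the remaining upper bounds are deduced from it. The lower bounds are proved independently.

\subsection{Key Lemmas}
\label{subsec:lemmas}

Throughout this subsection, $\nu$, $h_j$ and $\Pi_j$ are as in Section~\ref{subsec:kernel}, and double integrals are taken with respect to $d\nu(x)\,d\nu(y)$. The first lemma limits the growth of the dimensions $h_j$. Its proof is a counting argument, given in Appendix A.

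\begin{lem}
\label{lem:growth}
For every $m\ge1$,
\begin{align*}
\sum_{j=0}^mh_j\le4\varepsilon_m\sum_{j=0}^m(m-j)^2h_j.
\end{align*}
\end{lem}

The second lemma contains the cancellation responsible for the rate.

\begin{lem}
\label{lem:identity}
Let $B$ be the gap of a support family with finite spread $V$. For every finitely supported real sequence $(\phi_j)_{j\ge0}$,
\begin{align}
\label{eqn:identity}
\iint\Big(\sum_j\phi_j\Pi_j(x,y)\Big)^2B(x,y)\le\frac V4\sum_{j\ge0}\sqrt{h_jh_{j+1}}\,(\phi_j-\phi_{j+1})^2.
\end{align}
\end{lem}

\begin{proof}
Define the symmetric array
\begin{align*}
b_{jl}:=\iint\Pi_j(x,y)\Pi_l(x,y)B(x,y),
\end{align*}
which has finitely many nonzero entries. The left side of (\ref{eqn:identity}) equals $\sum_{j,l}\phi_j\phi_lb_{jl}$.

The array is tridiagonal. To see this, let $|j-l|\ge2$ and write $B(x,y)=f(x)-\ell_y(x)$. The contribution of $f(x)$ vanishes on integrating first in $y$, by (\ref{eqn:K1}) and the symmetry of the kernels. The contribution of $\ell_y(x)$ vanishes on integrating first in $x$, by (\ref{eqn:K2}).

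The rows of the array sum to zero. Indeed,
\begin{align*}
\sum_lb_{jl}=\iint\Pi_j(x,y)\Big(\sum_l\Pi_l(x,y)\Big)B(x,y).
\end{align*}
The integrand vanishes for $x\ne y$ by (\ref{eqn:K3}), and for $x=y$ because $B(y,y)=0$. Together, these two properties give
\begin{align}
\label{eqn:dirichlet}
\sum_{j,l}\phi_j\phi_lb_{jl}=-\frac12\sum_{j,l}b_{jl}(\phi_j-\phi_l)^2=-\sum_{j\ge0}b_{j,j+1}(\phi_j-\phi_{j+1})^2.
\end{align}

It remains to bound $b_{j,j+1}$. The product $\Pi_j\Pi_{j+1}$ is symmetric in $(x,y)$ and has integral zero by (\ref{eqn:K1}). Therefore
\begin{align*}
b_{j,j+1}=\frac12\iint\Pi_j(x,y)\Pi_{j+1}(x,y)\Big(S(x,y)-\frac V2\Big).
\end{align*}
Since $0\le S\le V$, we have $|S-V/2|\le V/2$. Since $\iint\Pi_j^2=h_j$, the Cauchy--Schwarz inequality yields $|b_{j,j+1}|\le\frac V4\sqrt{h_jh_{j+1}}$. Substituting this in (\ref{eqn:dirichlet}) proves the lemma.
\end{proof}

Combining the two lemmas gives the reweighting described in Section~\ref{subsec:adapted}.

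\begin{lem}
\label{lem:tilt}
Let $0<V<\infty$ and $m\ge1$. For every finitely supported probability measure $\nu$ on $K$ there are $y\in K$ and $r\in\PP_{m-1}$ such that
\begin{align*}
\int r(x)^2\big(\varepsilon_mV-B(x,y)\big)\,d\nu(x)>0.
\end{align*}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:identity} with $\phi_j=\max(m-j,0)$, which gives the kernel $\Phi$ of (\ref{eqn:Phi}). The difference $\phi_j-\phi_{j+1}$ equals $1$ for $j<m$ and $0$ otherwise. Using $2\sqrt{h_jh_{j+1}}\le h_j+h_{j+1}$ and $h_0=1$, and then Lemma~\ref{lem:growth}, we find
\begin{align*}
\iint\Phi^2B\le\frac V4\sum_{j=0}^{m-1}\sqrt{h_jh_{j+1}}<\frac V4\sum_{j=0}^mh_j\le\varepsilon_mV\sum_{j=0}^m(m-j)^2h_j=\varepsilon_mV\iint\Phi^2.
\end{align*}
The last equality follows from (\ref{eqn:K1}). Thus $\iint\Phi^2(\varepsilon_mV-B)>0$, and the integral in $x$ is positive for at least one $y\in Z$. For this $y$, take $r=\Phi(\cdot,y)\in\PP_{m-1}$.
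\end{proof}

\subsection{Proof of Theorem~\ref{thm:weights}}

If $V=0$, then $B=0$, and a single weight equal to $1$ suffices. Assume $V>0$. Let $\mathcal E\subset C(K)$ be the finite-dimensional space of functions $a+bf$ with $a,b\in\PP_{2m-1}$. Let $\mathcal G\subset\mathcal E$ be the convex cone of finite sums
\begin{align}
\label{eqn:cone}
u(x)=\sum_ir_i(x)^2\big(\varepsilon_mV-B(x,y_i)\big),\qquad r_i\in\PP_{m-1},\quad y_i\in K.
\end{align}
We claim that some $u\in\mathcal G$ is strictly positive on $K$.

Let $\mathcal T\subset\mathcal E^*$ be the convex hull of the evaluation functionals at the points of $K$. This set is compact, and each of its elements is integration against a finitely supported probability measure. By Lemma~\ref{lem:tilt}, $\mathcal T$ does not meet the closed convex cone
\begin{align*}
\mathcal G^\circ:=\{\lambda\in\mathcal E^*:\ \lambda(u)\le0\text{ for all }u\in\mathcal G\}.
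\end{align*}
Strict separation provides $u_0\in\mathcal E$ with $\lambda(u_0)\le0$ for all $\lambda\in\mathcal G^\circ$ and $\lambda(u_0)>0$ for all $\lambda\in\mathcal T$. The first property places $u_0$ in the closure of $\mathcal G$. The second says that $u_0>0$ on $K$. Any $u\in\mathcal G$ sufficiently close to $u_0$ in the uniform norm is then positive on $K$, which proves the claim.

Write this $u$ as in (\ref{eqn:cone}), and append one more term in which $r_i$ is a small nonzero constant. The sum remains positive on $K$, and now $q=\sum_ir_i^2$ is positive on all of $\R^d$. Dividing $u>0$ by $q$ gives the upper bound in (\ref{eqn:weightsbound}). The lower bound holds because $B\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}

Put $m=\lceil n/2\rceil$. Then $2m-1\le n$ and $m(2m+d)\ge n(n+d)/2$, so $\varepsilon_m\le\theta_n/2$. If $f$ is $L$-Lipschitz, Theorem~\ref{thm:weights} and (\ref{eqn:Vbound}) give $p,q\in\PP_n$ with $q>0$ on $\R^d$ and
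\begin{align}
\label{eqn:onesided}
0\le f-p/q\le LD\theta_n\qquad\text{on }K.
\end{align}
Adding the constant $\frac12LD\theta_n$ to $p/q$ proves the Lipschitz estimate.

For general $f$, let $\delta=D\theta_n$ and $L=\omega(f;\delta)/\delta$. Since $K$ is convex, the modulus is subadditive, and
\begin{align*}
\omega(f;t)\le(1+t/\delta)\,\omega(f;\delta)=\omega(f;\delta)+Lt.
\end{align*}
It follows from (\ref{eqn:infconv}) that $0\le f-f_L\le\omega(f;\delta)$ on $K$. Apply (\ref{eqn:onesided}) to $f_L$. As $LD\theta_n=\omega(f;\delta)$, we obtain $0\le f-p/q\le2\omega(f;\delta)$. Adding $\omega(f;\delta)$ to $p/q$ proves (\ref{eqn:jackson}). \qed

\subsection{Proof of Theorem~\ref{thm:higher}}

If $W=0$, then $f\in\PP_s$ and there is nothing to prove. Otherwise we rescale the variable and the function so that $D=W=1$.

{\it The weights.} Choose support families for the $u_\alpha$ and $v_\alpha$ as in Section~\ref{subsec:facts}, and use tangent planes for $|x|^2$. Their sum is a support family for
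\begin{align*}
F(x):=|x|^2+\sum_{|\alpha|=s}\big(u_\alpha(x)+v_\alpha(x)\big).
\end{align*}
With subscripts indicating the function, its gap is
\begin{align}
\label{eqn:BF}
B_F(x,y)=|x-y|^2+\sum_{|\alpha|=s}\big(B_{u_\alpha}(x,y)+B_{v_\alpha}(x,y)\big),
\end{align}
and its spread is at most $2+2=4$. Let $M\ge1$ be an odd integer, and put $m=(d+2)M$. Then $4\varepsilon_m\le1/(2M^2)$, and Theorem~\ref{thm:weights} gives weights with
\begin{align}
\label{eqn:Fweights}
\sum_iw_i(x)B_F(x,y_i)\le\frac1{2M^2},\qquad x\in K.
\end{align}
By (\ref{eqn:BF}) and Markov's inequality, the indices with $|x-y_i|\le1/M$ carry at least half of the weight at $x$.

{\it The Taylor polynomials.} For $y\in K$, let $a_{\alpha,y}$ be the supporting function of $u_\alpha$ at $y$ minus that of $v_\alpha$. A gap is convex and nonnegative in its first argument and vanishes at $y$, so it is nondecreasing along rays from $y$. Hence, for $x\in K$ and $0\le t\le1$,
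\begin{align}
\label{eqn:derivgap}
\big|(\partial^\alpha f-a_{\alpha,y})(y+t(x-y))\big|\le B_{u_\alpha}(x,y)+B_{v_\alpha}(x,y).
\end{align}
For $s=0$ put $T_y=a_{0,y}$. For $s\ge1$ put
\begin{align*}
T_y(x):=\sum_{|\alpha|<s}\frac{\partial^\alpha f(y)}{\alpha!}(x-y)^\alpha+\sum_{|\alpha|=s}\frac{(x-y)^\alpha}{\alpha!}\int_0^1s(1-t)^{s-1}a_{\alpha,y}(y+t(x-y))\,dt.
\end{align*}
In both cases $T_y\in\PP_{s+1}$. Taylor's formula gives the same expression for $f(x)$, with $\partial^\alpha f$ in place of $a_{\alpha,y}$. Therefore (\ref{eqn:derivgap}) implies
\begin{align}
\label{eqn:taylor}
|f(x)-T_y(x)|\le|x-y|^sB_F(x,y).
\end{align}

{\it The peaking polynomial.} Since $M$ is odd,
\begin{align*}
\kappa(t):=\frac{\sin(M\arcsin t)}{Mt}
\end{align*}
is an even polynomial of degree $M-1$. It satisfies $|\kappa(t)|\le\min(1,1/(M|t|))$ on $[-1,1]$. For $0<t\le1/M$ we have $Mt\le M\arcsin t\le\pi/2$, and so $\kappa(t)\ge2/\pi$. Thus $k(z):=\kappa(|z|)^{2s}$ is a nonnegative polynomial in $z$ of degree $2s(M-1)$, and
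\begin{align}
\label{eqn:peak}
|z|^sk(z)\le M^{-s}\quad\text{for }|z|\le1,\qquad k(z)\ge(2/\pi)^{2s}\quad\text{for }|z|\le1/M.
\end{align}

{\it The approximant.} Define
\begin{align*}
R(x):=\frac{\sum_ir_i(x)^2k(x-y_i)T_{y_i}(x)}{\sum_ir_i(x)^2k(x-y_i)}.
\end{align*}
Its numerator and denominator have degree at most $2m-2+2s(M-1)+s+1\le2(d+s+2)M$. For $x\in K$, the observation after (\ref{eqn:Fweights}) and the second bound in (\ref{eqn:peak}) give
\begin{align*}
\sum_iw_i(x)k(x-y_i)\ge\tfrac12(2/\pi)^{2s}.
\end{align*}
In particular, the denominator is positive on $K$. By (\ref{eqn:taylor}), the first bound in (\ref{eqn:peak}), and (\ref{eqn:Fweights}),
\begin{align*}
|f(x)-R(x)|\le2\Big(\frac\pi2\Big)^{2s}M^{-s}\sum_iw_i(x)B_F(x,y_i)\le\Big(\frac{\pi^2}{4M}\Big)^{s+2}.
\end{align*}
Finally, let $M$ be the largest odd integer not exceeding $n/(2(d+s+2))$. Then $M\ge n/(6(d+s+2))$, and the theorem follows from $6\pi^2/4<15$. \qed

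\subsection{Proof of Theorem~\ref{thm:lowerbody}}

After a translation, $K$ contains the segment $\{te_1:0\le t\le a\}$ for some $a>0$. Let $N=n+s+3$ and $\lambda=\pi N/a$, and set
\begin{align*}
f(x):=\frac{x_1^{s+2}}{(s+2)!}+\lambda^{-s-2}\cos(\lambda x_1).
\end{align*}
The only derivative of order $s$ that does not vanish identically is $\partial_1^sf$. It is convex because $\partial_1^{s+2}f\ge0$. Its Lipschitz constant on $K$ is at most $W_0:=a+\max_K|x_1|$, which does not depend on $n$.

Suppose that $p,q\in\PP_n$, $q>0$ on $K$, and $|f-p/q|<\lambda^{-s-2}$ on $K$. Then the polynomial
\begin{align*}
t\longmapsto p(te_1)-q(te_1)\,\frac{t^{s+2}}{(s+2)!}
\end{align*}
has the sign $(-1)^j$ at $t=ja/N$ for $j=0,\dots,N$. It is thus nonzero and has at least $N$ zeros, although its degree is at most $N-1$. This contradiction shows that $R_n(f)\ge\lambda^{-s-2}$. The function $f/W_0$ has the required properties. \qed

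\subsection{Proof of Theorem~\ref{thm:ball}}

Concavity gives $\omega(ct)\le c\,\omega(t)$ for $c\ge1$. If $n\ge d$, then $\theta_n\le3d^2/(n(n+d))\le6\tau$, and Theorem~\ref{thm:convex} yields $R_n(f)\le\omega(12\tau)\le12\,\omega(\tau)$. If $n<d$, then $\tau>1/4$, and approximation by a constant gives $R_n(f)\le\omega(2)\le8\,\omega(\tau)$.

For the lower bound, put
\begin{align*}
\rho:=\frac{d-1}{6(n+d-1)},\qquad\delta:=\frac{\rho^2}2\ge\frac{\tau}{288}.
\end{align*}
We may assume $\omega(\delta)>0$. Take a maximal subset of the unit ball of $\R^{d-1}$ with pairwise distances at least $\rho$. Balls of radius $\rho$ about its points cover the unit ball, so it has $N\ge\rho^{-(d-1)}$ elements. Lifting these points to the upper hemisphere gives unit vectors $z_1,\dots,z_N\in\R^d$ with $\langle z_i,z_j\rangle\le1-\delta$ for $i\ne j$.

On the sphere, every element of $\PP_n$ can be written as $a(x')+x_db(x')$, where $a$ and $b$ have degree at most $n$ in $x'=(x_1,\dots,x_{d-1})$. These restrictions therefore span a space of dimension at most
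\begin{align*}
2\binom{n+d-1}{d-1}\le2\Big(\frac{e(n+d-1)}{d-1}\Big)^{d-1}<\rho^{-(d-1)}\le N,
\end{align*}
where we used $6/e>2$ and $d\ge2$. Hence there are real numbers $c_i$, not all zero, such that
\begin{align}
\label{eqn:dependence}
\sum_ic_iP(z_i)=0\qquad\text{for all }P\in\PP_n.
\end{align}
Define the convex function
\begin{align*}
f(x):=\frac{\omega(\delta)}{\delta}\max\Big(0,\ \max_{i:\,c_i>0}\big(\langle x,z_i\rangle-1+\delta\big)\Big).
\end{align*}
It has Lipschitz constant at most $\omega(\delta)/\delta$ and takes values in $[0,\omega(\delta)]$ on $\Ball$. Thus $\omega(f;t)\le\min(t/\delta,1)\,\omega(\delta)\le\omega(t)$, and $f\in\mathcal C_\omega$. Moreover, $f(z_i)=\omega(\delta)$ when $c_i>0$, and $f(z_i)=0$ otherwise.

Suppose that $p,q\in\PP_n$, $q>0$ on $\Ball$, and $|f-p/q|<\omega(\delta)/2$ on $\Ball$. Then $P=p-\frac12\omega(\delta)q$ is positive at $z_i$ when $c_i>0$, and negative at $z_i$ otherwise. This gives $\sum_ic_iP(z_i)>0$, contrary to (\ref{eqn:dependence}). We conclude that $R_n(f)\ge\omega(\delta)/2\ge\omega(\tau)/576$. \qed

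\section{Conclusions}
\label{sec:conclusions}

Popov's theorem on rational approximation extends to every dimension with the same exponents, and these exponents are optimal. For convex functions the effect of one division is to square the step in Jackson's inequality. On the Euclidean ball with $d\ge2$ the resulting bound is sharp in the degree, the dimension and the modulus of continuity. All of the upper bounds follow from one rational partition of unity adapted to the function.

Our proof establishes existence by separation. The inequalities $(f-\varepsilon)q\le p\le fq$ are linear in the coefficients of $p$ and $q$, but we have not studied the cost or the conditioning of solving them. We also leave open whether the same rate can be attained by rational functions that are themselves convex.

\section*{Appendix A: Proof of Lemma~\ref{lem:growth}}

Order the monomials by total degree, and lexicographically within each degree. Call $x^\alpha$ {\it standard} if its restriction to $Z$ is not a linear combination of the restrictions of earlier monomials. The standard monomials of degree at most $j$ form a basis for the restrictions of $\PP_j$. Hence the set $A_j$ of exponents of standard monomials of degree $j$ has $h_j$ elements.

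The order is preserved by multiplication with $x_i$. If $x^\beta$ is not standard, multiplying its linear relation by $x_i$ shows that $x_ix^\beta$ is not standard either. Consequently, $\alpha\in A_{j+1}$ and $\alpha_i>0$ imply $\alpha-e_i\in A_j$. The map $(\alpha,i)\mapsto(\alpha-e_i,i)$ is injective, and so
\begin{align*}
(j+1)h_{j+1}=\sum_{\alpha\in A_{j+1}}\ \sum_{i:\,\alpha_i>0}\alpha_i\le\sum_{\beta\in A_j}\sum_{i=1}^d(\beta_i+1)=(j+d)h_j.
\end{align*}
Let $\bar h_j:=\binom{j+d-1}{j}$, for which $(j+1)\bar h_{j+1}=(j+d)\bar h_j$. It follows that $c_j:=h_j/\bar h_j$ is nonincreasing. So is $u_j:=(m-j)^2$ for $0\le j\le m$. Expanding the inequality
\begin{align*}
\sum_{j,l=0}^m\bar h_j\bar h_l(c_j-c_l)(u_j-u_l)\ge0
\end{align*}
gives
\begin{align}
\label{eqn:chebyshev}
\frac{\sum_{j=0}^mh_ju_j}{\sum_{j=0}^mh_j}\ge\frac{\sum_{j=0}^m\bar h_ju_j}{\sum_{j=0}^m\bar h_j}.
\end{align}
The generating functions of $(\bar h_j)$ and of $(j^2)$ are $(1-t)^{-d}$ and $t(1+t)(1-t)^{-3}$. Comparing coefficients of $t^m$, we obtain
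\begin{align*}
\sum_{j=0}^m\bar h_j=\binom{m+d}{d},\qquad\sum_{j=0}^m\bar h_ju_j=\binom{m+d+1}{d+2}+\binom{m+d}{d+2}.
\end{align*}
The right side of (\ref{eqn:chebyshev}) therefore equals
\begin{align*}
\frac{m(m+d+1)+m(m-1)}{(d+1)(d+2)}=\frac{m(2m+d)}{(d+1)(d+2)}=\frac1{4\varepsilon_m},
\end{align*}
which proves the lemma. \qed

\end{document}
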